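\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\Le}{\mathcal L}
\newcommand{\B}{\mathscr B}
\newcommand{\Sa}{\mathbb S_a}
\newcommand{\Sm}{\mathscr S_-}
\newcommand{\Hs}{\mathcal H^s}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

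\begin{document}

\title[Schr\"odinger equations with memory via complex Gaussians]
{Schr\"odinger equations with memory: a short proof of well-posedness and the classical limit via complex Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garofalo and Staffilani proved that the equation
$(\p_t-i\Delta_x)^su=\mu|u|^{p-1}u$, with $u$ prescribed for $t\le0$,
is well posed in a Hilbert space of histories when
$1<p\le1+4s/(d+2-2s)$. They also proved that, for Schwartz histories,
its solutions tend to those of the nonlinear Schr\"odinger equation as
$s\uparrow1$. We give a short, self-contained proof of this theorem.
The linear theory, including the identity for the energy of a history,
is reduced to three scalar products of Gaussians with complex time,
each of which is Euler's Gamma integral. Bessel functions, Hankel and
Mellin transforms, and bulk Strichartz estimates are not used. The
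classical limit follows from one contraction on the whole time
interval, which also gives the rate $O(1-s)$ and covers all energy
subcritical powers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Let $S(t)=e^{it\Delta}$ be the Schr\"odinger group on $L^2(\Rd)$,
$d\ge1$, and let $\Le=\p_t-i\Delta_x$. For $0<s<1$, the fractional
power
\[
\Le^su(t)=\frac{s}{\G(1-s)}\int_0^\infty
\frac{u(t)-S(\sigma)u(t-\sigma)}{\sigma^{1+s}}\,d\sigma
\]
involves the entire past of $u$. Given $\mu\in\C$ and $p>1$, the
associated Cauchy problem is therefore
\begin{equation}\label{cp}
\begin{cases}
\Le^su=\mu|u|^{p-1}u&\text{in }\Rd\times(0,\infty),\\
u=u_0&\text{in }\Rd\times(-\infty,0].
\end{cases}
\end{equation}
The well-posedness of \eqref{cp} and its limit as $s\uparrow1$ are the
subject of the main theorem of Garofalo and Staffilani
\cite[Theorem~A]{GS3}, whose proof builds on their half-line and
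half-space theory \cite{GS1,GS2}. The purpose of this paper is to prove
that theorem directly, with the same space of histories and the same
notion of solution. The classical facts that we use without proof are
stated in Section~\ref{S:app}. For the physical background of
\eqref{cp} we refer to \cite[Section~1.1]{GS3}.

\subsection{The extension formulation}\label{S:ext}

In \cite{GS3}, a solution of \eqref{cp} is the boundary value of a
Schr\"odinger evolution with one more variable $z>0$. We recall the
definitions. Put $a=1-2s$ and
\[
L^2_{a,z}=L^2((0,\infty),z^adz),\qquad
L^2_a=L^2(\Rd\times(0,\infty),z^adxdz).
\]
Let $\B$ be the self-adjoint realization of $\p_{zz}+\frac az\p_z$ in
$L^2_{a,z}$ with the Neumann condition $z^a\p_zf\to0$ as $z\to0^+$.
The free evolution is the unitary group
$\Sa(t)=e^{it\B}\otimes S(t)$ on $L^2_a$.

Let $\Sm$ be the space of restrictions to $\{t\le0\}$ of Schwartz
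functions on $\R^{d+1}$. The \emph{Poisson lifting} of $u_0\in\Sm$ is
the improper $L^2(\Rd)$-valued integral
\begin{equation}\label{lift}
\mathcal P_su_0(z)=\frac{e^{-i\pi s/2}z^{2s}}{4^s\G(s)}
\int_0^\infty\sigma^{-1-s}e^{i\frac{z^2}{4\sigma}}
S(\sigma)u_0(-\sigma)\,d\sigma.
\end{equation}
By Theorem~B below, $\|\mathcal P_su_0\|_{L^2_a}$ is a norm on $\Sm$.
The completion is the \emph{history space} $\Hs$, and
$\mathcal P_s:\Hs\to L^2_a$ is then an isometry. The boundary Duhamel
operator and its value at $z=0$ are
\begin{equation}\label{W}
\mathcal W_s\Phi(z,t)=\int_0^tk_s(t-\tau)\,
e^{i\frac{z^2}{4(t-\tau)}}S(t-\tau)\Phi(\tau)\,d\tau,
\qquad
\mathcal V_s\Phi(t)=\mathcal W_s\Phi(0,t),
\end{equation}
where $k_s(\sigma)=\sigma^{s-1}/\G(s)$. In \cite{GS3} the operator
$\mathcal W_s$ is written $c_s\Theta^\star_a$. Finally, we set
\begin{equation}\label{exp}
N(u)=|u|^{p-1}u,\qquad r=p+1,\qquad
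\beta=d\Bigl(\frac12-\frac1r\Bigr),\qquad \frac2q=1-s+\beta.
\end{equation}
Thus $\frac2q+\frac dr=\frac{d+2-2s}2$, and $q>2$ if and only if
$s>\beta$.

\begin{definition}[{\cite[Definition~9.11]{GS3}}]\label{D:sol}
Suppose that $q>2$. A mild solution on $(0,T)$ with datum
$U_0\in L^2_a$ is a pair $U\in C([0,T];L^2_a)$,
$u\in L^q((0,T);L^r)$ such that $N(u)\in L^{q'}((0,T);L^{r'})$,
\begin{equation}\label{duh}
U(t)=\Sa(t)U_0+\mu\,\mathcal W_sN(u)(t),
\end{equation}
and $u$ is the distributional trace of $U$ at $z=0$. If
$U_0=\mathcal P_su_0$ with $u_0\in\Hs$, we call it a memory solution
with history $u_0$.
\end{definition}

The trace condition has the following meaning. For every
$\vf\in C_0^\infty(\Rd\times(0,T))$, the element
$z\mapsto\iint U(x,z,t)\overline{\vf(x,t)}\,dxdt$ of $L^2_{a,z}$ has a
continuous representative, which tends to $\iint u\overline\vf\,dxdt$
as $z\to0^+$. Since \eqref{duh} determines $U$ from $u$, we also refer
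to $u$ alone as the solution.

\subsection{Main results}

Let $p_*(s)=1+\frac{4s}{d+2-2s}$.

\medskip
\noindent\textbf{Theorem A} (Theorems~\ref{T:wp} and~\ref{T:limit}).
{\itshape Let $\mu\in\C$.
\begin{enumerate}
\item[$(i)$] Assume $0<s<1$ and $1<p\le p_*(s)$. Every point of $\Hs$
has a neighborhood whose elements $u_0$ admit memory solutions on a
common interval $(0,T)$. Memory solutions are unique, and on this
neighborhood the map
\[
u_0\longmapsto(U,u)\in C([0,T];L^2_a)\times L^q((0,T);L^{p+1})
\]
is Lipschitz. If $p<p_*(s)$, the neighborhood may be any ball
$\{\|u_0\|_{\Hs}\le M\}$, with $T=T(d,s,p,|\mu|,M)$. If $p=p_*(s)$ and
$\|u_0\|_{\Hs}\le\ve_0(d,s,|\mu|)$, the solution is global,
$u\in L^q((0,\infty);L^{p+1})$, and $U$ is bounded in $L^2_a$.

\item[$(ii)$] Assume $u_0\in\Sm$, $p>1$ and $(d-2)p<d+2$; this includes
$1<p\le1+4/d$. Let $u_1\in C([0,T_{\max});L^2\cap L^{p+1})$ be the
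maximal mild solution of
\[
(\p_t-i\Delta_x)u_1=\mu|u_1|^{p-1}u_1,\qquad u_1(0)=u_0(0),
\]
and let $0<T<T_{\max}$. For all $s<1$ close enough to $1$, the history
$u_0$ has a memory solution $u_s\in C([0,T];L^2\cap L^{p+1})$. It is
the only one in $C([0,T];L^{p+1})$, and
\[
\sup_{0\le t\le T}\|u_s(t)-u_1(t)\|_{L^2\cap L^{p+1}}\le C(1-s),
\]
with $C$ independent of $s$.
\end{enumerate}}

\begin{remark}
This is \cite[Theorem~A]{GS3}, except that part $(ii)$ is stated there
for $p\le1+4/d$ and without a rate. Corollary~\ref{C:global} also
extends the global subcritical result \cite[Corollary~9.13]{GS3} from
$0<s\le\frac12$ to $0<s<1$.
\end{remark}

The computation which shows that $\Hs$ is well defined gives at the
same time the energy identity \cite[Theorem~D]{GS3}.

\medskip
\noindent\textbf{Theorem B} (Theorem~\ref{T:history}).
{\itshape The lifting is an injective map from $\Sm$ to $L^2_a$, and
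\begin{equation}\label{energy}
\|\mathcal P_su_0\|_{L^2_a}^2=\frac{2^{1-2s}}{\G(s)^2}\int_0^\infty
\Bigl\|\int_0^\infty e^{-i\omega\sigma}S(\sigma)u_0(-\sigma)\,d\sigma
\Bigr\|_{L^2}^2\,\omega^s\,d\omega.
\end{equation}}

The Dirichlet-to-Neumann results \cite[Theorems~B and~C]{GS3} explain
why Definition~\ref{D:sol} is the natural one. We neither use nor
reprove them.

\subsection{Outline of the proofs}

The proof of Theorem~A in \cite{GS3} treats each linear ingredient by a
different method. The Duhamel term is handled by the forcing and trace
theorems of \cite{GS2}. The trace of the free evolution is identified
through its Fourier--Hankel representation and bounds on Bessel
functions \cite[Lemma~9.10]{GS3}. The lifting is first estimated
directly, and its norm is then computed with the Mellin transform
\cite[Section~8]{GS3}. The formula for the linear solution
\cite[Lemma~9.8]{GS3} uses that computation together with a strong
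trace lemma, which in turn uses the bulk Strichartz estimates of
\cite{GS2} in two regimes of $a$.

We replace these arguments by one device. As functions of $z$, the
kernels in \eqref{W} and \eqref{lift} are Gaussians $g_\zeta$ and
$h_\zeta$ evaluated at the imaginary time $\zeta=i\sigma$, where they
are not square integrable. We move $\zeta$ to $\ve+i\sigma$. The scalar
products of the kernels are then elementary (Lemma~\ref{L:gram}), and
each one supplies a part of the linear theory:
\begin{itemize}
\item the product of $g$ with $g$ bounds a single operator $A$, which
gives the Duhamel term and whose adjoint gives the free trace;
\item the product of $h$ with $h$ gives \eqref{energy};
\item the product of $h$ with $g$ gives the solution of the linear
problem with history $u_0$.
\end{itemize}
The same products show that the regularized integrals are Cauchy in
$L^2_a$ as $\ve\to0^+$, so no further estimate is needed to remove the
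regularization. All $0<s<1$ are treated together.

Part $(i)$ is then the usual contraction for a Volterra equation. In
part $(ii)$ we contract around $u_1$ on all of $[0,T]$, in an
exponentially weighted $L^2\cap L^{p+1}$ norm. This single step
replaces the local construction, the separate $L^2$ argument and the
two subdivisions of $[0,T]$ in \cite[Theorem~9.14]{GS3}.

\subsection{Extension problems and boundary estimates}

The extension method is due to Caffarelli and Silvestre \cite{CS}. For
real time, $h_\zeta$ is the kernel of the semigroup formula of Stinga
and Torrea \cite{ST}; see also Gal\'e, Miana and Stinga \cite{GMS},
where the extension variable is allowed to be complex, and Bucur and
Ferrari \cite{BF} for the Marchaud derivative. A representation formula
for the scalar equation with prescribed past appears in Bucur
\cite{Bu}.

Boundary forcing operators were introduced by Colliander and Kenig
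\cite{CK} and adapted to the Schr\"odinger equation by Holmer
\cite{Ho}. Audiard \cite{Au} uses duality to prove boundary estimates
in a half-space. The reduction of a concentrated nonlinearity to a
Volterra equation is found in Adami and Teta \cite{AT}.

The estimates of Section~\ref{S:bdry} are those of
\cite[Theorems~7.4 and~8.1]{GS2} and \cite[Lemma~9.10]{GS3}, and our
proof of them follows the classical $TT^*$ scheme; see \cite{GV}. From
\cite{GS3} we keep the use of duality for the free trace, the Volterra
equation and its contraction in part $(i)$, and the comparison of $k_s$
with $1$ in part $(ii)$. Formula \eqref{free} is also from that paper,
where a Gaussian damping factor is one step of its proof. Exponentially
weighted norms go back to Bielecki \cite{Bi}. The contribution of the
present paper is the derivation of the whole linear theory from
Section~\ref{S:gauss}, and the shorter passage to the limit.

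\subsection{Notation}
\begin{itemize}
\item The variable $x$ is usually suppressed. We write $\|\cdot\|_r$
for the norm of $L^r=L^r(\Rd)$, and $(f,g)=\int_{\Rd}f\overline g\,dx$.
\item The scalar product of $L^2_a$ is $\langle\cdot,\cdot\rangle$.
\item For an interval $I$, $E(I)=L^q(I;L^r)$ and
$E'(I)=L^{q'}(I;L^{r'})$. Functions on $I$ are extended by zero to
$\R$.
\item $H^d$ is the Sobolev space of order $d$ on $\Rd$. It embeds in
$L^2\cap L^\infty$, and $S(t)$ is unitary on it.
\item Complex powers are taken on the principal branch.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{S:gauss} contains the Gaussian identities. We apply them
to the boundary operators in Section~\ref{S:bdry}, and to the lifting
in Section~\ref{S:history}, where Theorem~B is proved.
Section~\ref{S:nonlinear} proves Theorem~A. Section~\ref{S:app} is an
appendix of classical facts.

\section{Gaussians with complex time}\label{S:gauss}

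Put $\kappa=2^{2s-1}/\G(1-s)$ and $\rho=z^2/4$, so that
$z^adz=2^{1-2s}\rho^{-s}d\rho$. For $\Re\zeta\ge0$, $\zeta\ne0$, define
\[
g_\zeta(z)=\kappa\,\zeta^{s-1}e^{-\rho/\zeta},\qquad
h_\zeta(z)=\frac{\rho^s}{\G(s)}\,\zeta^{-1-s}e^{-\rho/\zeta}.
\]
Note that $\overline{g_\zeta}=g_{\bar\zeta}$,
$\overline{h_\zeta}=h_{\bar\zeta}$ and $|e^{-\rho/\zeta}|\le1$. For
$\sigma>0$, the scalar kernel in \eqref{lift} is $ih_{i\sigma}(z)$, and
the one in \eqref{W} is
\begin{equation}\label{gamma}
k_s(\sigma)e^{i\frac{z^2}{4\sigma}}=\gamma\,g_{i\sigma}(z),\qquad
\gamma=\frac{ie^{-i\pi s/2}}{\kappa\,\G(s)}.
\end{equation}

\begin{lemma}[Three scalar products]\label{L:gram}
If $\Re\zeta>0$ and $\Re\eta>0$, then
\begin{align}
\int_0^\infty g_\zeta\,g_\eta\,z^adz&=\kappa\,(\zeta+\eta)^{s-1},
\label{gg}\\
\int_0^\infty h_\zeta\,h_\eta\,z^adz&=\frac{2^{1-2s}}{\G(s)^2}
\int_0^\infty e^{-(\zeta+\eta)\omega}\omega^s\,d\omega,\label{hh}\\
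\int_0^\infty h_\zeta\,g_\eta\,z^adz&=\frac{\sin\pi s}{\pi}\,
\frac{\zeta^{-s}\eta^s}{\zeta+\eta}.\label{hg}
\end{align}
\end{lemma}

\begin{proof}
By analyticity we may take $\zeta,\eta>0$. Euler's integral
\eqref{euler} gives
\[
\int_0^\infty\rho^{\alpha-1}e^{-\rho/\zeta-\rho/\eta}\,d\rho
=\G(\alpha)\Bigl(\frac{\zeta\eta}{\zeta+\eta}\Bigr)^\alpha.
\]
The three identities are the cases $\alpha=1-s$, $1+s$ and $1$. In the
second we have used \eqref{euler} again, to write
$\G(1+s)(\zeta+\eta)^{-1-s}$ as an integral.
\end{proof}

In particular, the $L^2_{a,z}$ norms of $g_\zeta$ and $h_\zeta$ depend
only on $\Re\zeta>0$. The regularized integrals below are therefore
Bochner integrals in $L^2_a$, and their scalar products may be computed
under the integral sign. The next lemma is all that we need to know
about $\B$.

\begin{lemma}\label{L:group}
\textup{(i)} If $\Re\zeta>0$ and $t\in\R$, then
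$e^{it\B}g_\zeta=g_{\zeta+it}$.

\textup{(ii)} Every $f\in\Dom(\B)$ is continuous on $[0,\infty)$, and
$\int_0^\infty f\,g_\ve\,z^adz\to f(0)$ as $\ve\to0^+$.
\end{lemma}

\begin{proof}
(i) The function $g_\zeta$ is even and Schwartz in $z$, so it lies in
$\Dom(\B)$. Differentiation gives
\[
\B g_\zeta=\Bigl(\frac{s-1}\zeta+\frac\rho{\zeta^2}\Bigr)g_\zeta
=\p_\zeta g_\zeta.
\]
Hence $t\mapsto e^{-it\B}g_{\zeta+it}$ has derivative zero in
$L^2_{a,z}$.

(ii) The Neumann condition implies $f'(z)=O(z^{-a})$ near $0$. This is
integrable since $a<1$, and so $f$ is continuous up to $0$. The measure
$g_\ve z^adz$ is positive and has mass one by \eqref{euler}. For each
$\delta>0$, $g_\ve\to0$ in $L^1\cap L^2((\delta,\infty),z^adz)$.
Therefore
$|\int(f-f(0))g_\ve z^adz|\le\sup_{[0,\delta]}|f-f(0)|+o(1)$, and we
let $\delta\to0$.
\end{proof}

We return to imaginary time by means of the following observation.

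\begin{lemma}\label{L:cauchy}
Let $F_\ve\in L^2_a$, and suppose that $F_\ve(z)\to F_0(z)$ in
$L^2(\Rd)$ as $\ve\to0^+$, for every $z>0$. If
$\langle F_\ve,F_\delta\rangle$ has a finite limit $L$ as
$\ve,\delta\to0^+$, then $F_\ve\to F_0$ in $L^2_a$ and
$\|F_0\|_{L^2_a}^2=L$.
\end{lemma}

\begin{proof}
Expanding the square, $\|F_\ve-F_\delta\|_{L^2_a}^2\to L-L-L+L=0$. Thus
$F_\ve$ converges in $L^2_a$, and along a sequence for almost every
$z$. The limit must be $F_0$.
\end{proof}

\section{The boundary estimates}\label{S:bdry}

In this section the exponents are those of \eqref{exp}, with $s>\beta$.
The dispersive estimate \eqref{disp} gives
\begin{equation}\label{kernel}
|\sigma|^{s-1}\|S(\sigma)f\|_r\le|\sigma|^{-2/q}\|f\|_{r'}.
\end{equation}
Let $\mathscr C$ be the class of bounded, measurable, compactly
supported functions $\Phi:\R\to L^2\cap L^{r'}$. It is dense in
$E'(\R)$. For $\Phi\in\mathscr C$ and $\ve\ge0$, set
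\[
A_\ve\Phi(z)=\int_\R g_{\ve-i\tau}(z)\,S(-\tau)\Phi(\tau)\,d\tau,
\qquad A=A_0.
\]

\begin{proposition}\label{P:A}
For $\Phi\in\mathscr C$ we have $A_\ve\Phi\to A\Phi$ in $L^2_a$. The
operator $A$ extends to $E'(\R)$, where it satisfies
\begin{equation}\label{A}
\|A\Phi\|_{L^2_a}\le C_q\sqrt\kappa\,\|\Phi\|_{E'(\R)},\qquad
\Sa(t)A\Phi=A\bigl(\Phi(t+\cdot)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Since $|g_{\ve-i\tau}(z)|\le\kappa|\tau|^{s-1}$, dominated convergence
gives $A_\ve\Phi(z)\to A\Phi(z)$ in $L^2(\Rd)$ for each $z$. For
$\ve,\delta>0$, identity \eqref{gg} gives
\begin{equation}\label{TT}
\langle A_\ve\Phi,A_\delta\Phi\rangle
=\kappa\iint\bigl(\ve+\delta+i(t-\tau)\bigr)^{s-1}
\bigl(S(t-\tau)\Phi(\tau),\Phi(t)\bigr)\,d\tau dt.
\end{equation}
By \eqref{kernel}, the integrand is dominated by
$|t-\tau|^{-2/q}\|\Phi(\tau)\|_{r'}\|\Phi(t)\|_{r'}$. By \eqref{HLS},
this majorant has integral at most $C_q\|\Phi\|_{E'(\R)}^2$. Hence
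\eqref{TT} has a limit as $\ve,\delta\to0^+$, and
Lemma~\ref{L:cauchy} yields the convergence and the bound. The identity
in \eqref{A} holds for $A_\ve$ by Lemma~\ref{L:group}(i). It passes to
the limit, and then to $E'(\R)$ by density.
\end{proof}

Both terms of \eqref{duh} are controlled by $A$.

\begin{proposition}[The Duhamel term]\label{P:W}
Let $0<T\le\infty$ and $\Phi\in E'(0,T)$. The map
$z\mapsto\mathcal W_s\Phi(z,\cdot)$ is continuous from $[0,\infty)$ to
$E(0,T)$, and
\begin{equation}\label{V}
\sup_{z\ge0}\|\mathcal W_s\Phi(z,\cdot)\|_{E(0,T)}
\le\frac{C_q}{\G(s)}\|\Phi\|_{E'(0,T)}.
\end{equation}
In particular, $\mathcal V_s\Phi$ obeys this bound and is the trace of
$\mathcal W_s\Phi$. Moreover, almost everywhere,
\begin{equation}\label{WA}
\mathcal W_s\Phi(\cdot,t)
=\gamma\,\Sa(t)A\bigl(\mathbf 1_{(0,t)}\Phi\bigr),
\end{equation}
and the right-hand side is a bounded continuous function of $t$ with
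values in $L^2_a$.
\end{proposition}

\begin{proof}
By \eqref{kernel}, the $L^r$ norm of the integrand in \eqref{W} is at
most $\G(s)^{-1}(t-\tau)^{-2/q}\|\Phi(\tau)\|_{r'}$, for every $z$. By
\eqref{HLS}, the integral converges absolutely for almost every $t$ and
satisfies \eqref{V}. Continuity in $z$ follows by dominated
convergence, first in $\tau$ and then in $t$.

For $\Phi\in\mathscr C$, the identity in \eqref{A} turns the right-hand
side of \eqref{WA} into
$\gamma\int_0^tg_{i(t-\tau)}S(t-\tau)\Phi(\tau)\,d\tau$, which is
$\mathcal W_s\Phi$ by \eqref{gamma}. By \eqref{V} and \eqref{A}, both
sides depend continuously on $\Phi\in E'(0,T)$ as locally integrable
functions of $(x,z,t)$. Thus \eqref{WA} holds in general. The last
assertion follows from \eqref{A}, because
$t\mapsto\mathbf 1_{(0,t)}\Phi$ is continuous in $E'(\R)$.
\end{proof}

Since $E(\R)$ is the dual of $E'(\R)$, the operator $A$ has an adjoint
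$A^*:L^2_a\to E(\R)$, with
\begin{equation}\label{Astar}
\int_\R\bigl(A^*U_0(t),\vf(t)\bigr)dt=\langle U_0,A\vf\rangle,\qquad
\|A^*U_0\|_{E(\R)}\le C_q\sqrt\kappa\,\|U_0\|_{L^2_a}.
\end{equation}

\begin{proposition}[The free term]\label{P:trace}
For every $U_0\in L^2_a$, the distributional trace of $\Sa(t)U_0$ is
$A^*U_0$.
\end{proposition}

\begin{proof}
Let $\vf\in C_0^\infty(\R^{d+1})$, and put
$w(t)(z)=(U_0(z),S(-t)\vf(t))$. Then $w$ is a compactly supported $C^1$
function of $t$ with values in $L^2_{a,z}$. The pairing of $\Sa(t)U_0$
with $\vf$ in the variables $(x,t)$ is
\[
f=\int_\R e^{it\B}w(t)\,dt\in L^2_{a,z}.
\]
Since $e^{i\delta\B}f=\int e^{it\B}w(t-\delta)\,dt$ is differentiable
in $\delta$, we have $f\in\Dom(\B)$. By Lemma~\ref{L:group}, $f$ is
continuous on $[0,\infty)$, and
\[
f(0)=\lim_{\ve\to0^+}\int_\R
\langle\Sa(t)U_0,\,g_\ve\otimes\vf(t)\rangle\,dt
=\lim_{\ve\to0^+}\langle U_0,A_\ve\vf\rangle.
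\]
By Proposition~\ref{P:A}, this limit is $\langle U_0,A\vf\rangle$.
\end{proof}

Propositions~\ref{P:W} and~\ref{P:trace} together eliminate the
variable $z$ from Definition~\ref{D:sol}.

\begin{corollary}\label{C:volterra}
Let $U_0\in L^2_a$, let $u\in E(0,T)$ with $N(u)\in E'(0,T)$, and define
$U$ by \eqref{duh}. Then $(U,u)$ is a mild solution if and only if
\begin{equation}\label{volterra}
u=A^*U_0+\mu\,\mathcal V_sN(u)\qquad\text{on }(0,T).
\end{equation}
\end{corollary}

\section{The history space}\label{S:history}

Fix $u_0\in\Sm$, and put
\[
G(\sigma)=S(\sigma)u_0(-\sigma),\qquad
\widehat G(\omega)=\int_0^\infty e^{-i\omega\sigma}G(\sigma)\,d\sigma.
\]
Both $G$ and $G'(\sigma)=-S(\sigma)(\Le u_0)(-\sigma)$ are continuous
and rapidly decreasing on $[0,\infty)$ with values in $H^d$. For
$\ve\ge0$, let
\[
F_\ve(z)=i\int_0^\infty h_{\ve+i\sigma}(z)\,G(\sigma)\,d\sigma,
\qquad\text{so that}\quad F_0=\mathcal P_su_0.
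\]

\begin{theorem}[The energy of a history]\label{T:history}
The integral \eqref{lift} converges for every $z>0$, and
$F_\ve\to\mathcal P_su_0$ in $L^2_a$ as $\ve\to0^+$. Identity
\eqref{energy} holds, and $\mathcal P_su_0=0$ only if $u_0=0$.
\end{theorem}

\begin{proof}
With $\zeta=\ve+i\sigma$ we have
$ih_\zeta=\G(s)^{-1}\rho^{s-1}\zeta^{1-s}\,\p_\sigma e^{-\rho/\zeta}$.
Integrating by parts,
\begin{equation}\label{parts}
F_\ve(z)=-\frac{\rho^{s-1}}{\G(s)}\Bigl(\ve^{1-s}e^{-\rho/\ve}G(0)
+\int_0^\infty e^{-\rho/\zeta}\,
\p_\sigma\bigl(\zeta^{1-s}G(\sigma)\bigr)\,d\sigma\Bigr),
\end{equation}
where the first term is absent if $\ve=0$. For $0\le\ve\le1$, the $L^2$
norm of the integrand is at most
$\sigma^{-s}\|G(\sigma)\|_2+(1+\sigma)\|G'(\sigma)\|_2$. Hence
\eqref{lift} converges, and $F_\ve(z)\to F_0(z)$ in $L^2(\Rd)$ for each
$z>0$. For $\ve,\delta>0$, identity \eqref{hh} and Fubini's theorem
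give
\[
\langle F_\ve,F_\delta\rangle=\frac{2^{1-2s}}{\G(s)^2}\int_0^\infty
e^{-(\ve+\delta)\omega}\,\|\widehat G(\omega)\|_2^2\,\omega^s\,d\omega.
\]
One integration by parts shows that
$\|\widehat G(\omega)\|_2\le C(1+\omega)^{-1}$. As $s<1$, the integral
has a finite limit when $\ve,\delta\to0^+$. Lemma~\ref{L:cauchy} now
gives the convergence in $L^2_a$ and \eqref{energy}.

If $\mathcal P_su_0=0$, then by \eqref{parts} the function
$J(\rho)=\int_0^\infty e^{i\rho/\sigma}(\sigma^{1-s}G)'\,d\sigma$
vanishes for $\rho>0$. It is holomorphic for $\Im\rho>0$ and continuous
for $\Im\rho\ge0$, so it vanishes identically by Schwarz reflection. On
the real axis, $J$ is the Fourier transform of an integrable function
of the variable $1/\sigma$. Thus $(\sigma^{1-s}G)'=0$. Since
$\sigma^{1-s}G$ vanishes at $\sigma=0$, we conclude that $G=0$.
\end{proof}

The third scalar product gives the solution of \eqref{cp} for $\mu=0$.
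For $\beta<s<1$ we write $b_s=A^*\mathcal P_su_0$, and we set
$b_1(t)=S(t)u_0(0)$.

\begin{proposition}[The linear solution]\label{P:free}
For $\beta<s<1$ and $t>0$,
\begin{equation}\label{free}
b_s(t)=\frac{\sin\pi s}\pi\,S(t)\int_0^\infty
\frac{y^{-s}}{1+y}\,G(ty)\,dy.
\end{equation}
Consequently $b_s\in C([0,\infty);H^d)$ and, with $C$ depending only on
$u_0$,
\begin{equation}\label{rate}
\|b_s(t)-b_1(t)\|_{H^d}\le C(1-s)\,t^{s/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\vf\in C_0^\infty(\Rd\times(0,\infty))$. By \eqref{hg},
\[
\langle F_\ve,A_\ve\vf\rangle=\frac{\sin\pi s}\pi
\int_0^\infty\!\!\int_0^\infty
\frac{i(\ve+i\sigma)^{-s}(\ve+it)^s}{2\ve+i(\sigma+t)}
\bigl(S(t)G(\sigma),\vf(t)\bigr)\,d\sigma dt.
\]
As $\ve\to0^+$, the left-hand side tends to
$\langle\mathcal P_su_0,A\vf\rangle=\int(b_s,\vf)\,dt$, by
Theorem~\ref{T:history} and Proposition~\ref{P:A}. The fraction under
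the integral tends to $(t/\sigma)^s/(\sigma+t)$, and for $\ve\le1$ it
is bounded by $C_\vf\sigma^{-s}$ on the support of $\vf$. Dominated
convergence and the substitution $\sigma=ty$ give \eqref{free}, whose
right-hand side is continuous in $H^d$ for $t\ge0$.

By \eqref{euler}, the weight $\frac{\sin\pi s}\pi\frac{y^{-s}}{1+y}$
has integral one. Also
$\|G(\sigma)-G(0)\|_{H^d}\le C\min\{1,\sigma\}\le C\sigma^{s/2}$. Using
\eqref{euler} once more, we obtain
\[
\|b_s(t)-b_1(t)\|_{H^d}
\le Ct^{s/2}\,\frac{\sin\pi s}\pi\int_0^\infty\frac{y^{-s/2}}{1+y}\,dy
=2Ct^{s/2}\cos\frac{\pi s}2\le\pi C(1-s)\,t^{s/2}.\qedhere
\]
\end{proof}

\section{The nonlinear problem with memory}\label{S:nonlinear}

It remains to solve \eqref{volterra}. Since $r'=r/p$, the mean value
theorem and H\"older's inequality give
\begin{equation}\label{N}
\|N(u)-N(v)\|_{r'}
\le p\bigl(\|u\|_r^{p-1}+\|v\|_r^{p-1}\bigr)\|u-v\|_r.
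\end{equation}

\subsection{Well-posedness}

As $\mathcal P_s:\Hs\to L^2_a$ is a linear isometry, part $(i)$ of
Theorem~A follows from the next result.

\begin{theorem}\label{T:wp}
Let $0<s<1$ and $1<p\le p_*(s)$. Mild solutions are unique. Every point
of $L^2_a$ has a neighborhood of data $U_0$ for which they exist on a
common interval $(0,T)$, and on which
$U_0\mapsto(U,u)\in C([0,T];L^2_a)\times E(0,T)$ is Lipschitz.
Furthermore:
\begin{itemize}
\item[(i)] if $p<p_*(s)$, one may take any ball
$\{\|U_0\|_{L^2_a}\le M\}$, with $T=T(d,s,p,|\mu|,M)$;
\item[(ii)] if $p=p_*(s)$ and $\|U_0\|_{L^2_a}\le\ve_0(d,s,|\mu|)$, the
solution is global, $u\in E(0,\infty)$, and $U$ is bounded in $L^2_a$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{exp},
\[
\theta:=1-\frac{p+1}q=s-\frac{d+2-2s}4\,(p-1)\ge0,
\]
with equality exactly when $p=p_*(s)$. In particular $q\ge p+1>2$. From
\eqref{N} and H\"older's inequality in time,
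\begin{equation}\label{Nt}
\|N(u)-N(v)\|_{E'(I)}\le p\,|I|^\theta
\bigl(\|u\|_{E(I)}^{p-1}+\|v\|_{E(I)}^{p-1}\bigr)\|u-v\|_{E(I)},
\end{equation}
where $|I|^0=1$ also for unbounded $I$. Suppose that $I=(t_0,t_1)$ and
that $u=v$ on $(0,t_0)$. Then \eqref{V} and \eqref{Nt} give, for some
$K=K(d,s,p,|\mu|)>0$,
\begin{equation}\label{contr}
\|\mu\mathcal V_s(N(u)-N(v))\|_{E(I)}\le K|I|^\theta
\bigl(\|u\|_{E(I)}^{p-1}+\|v\|_{E(I)}^{p-1}\bigr)\|u-v\|_{E(I)}.
\end{equation}

\smallskip
\noindent\underline{Step 1}: uniqueness. Let $u,v$ solve
\eqref{volterra} on $(0,T)$, and let $t_0\ge0$ be maximal with $u=v$
almost everywhere on $(0,t_0)$. If $t_0<T$, the coefficient of
$\|u-v\|_{E(I)}$ in \eqref{contr} is less than one for $t_1$ close to
$t_0$, because $q<\infty$. Then $u=v$ on $I$, a contradiction.

\smallskip
\noindent\underline{Step 2}: existence. Suppose that $R>0$ and $T$
satisfy
\begin{equation}\label{small}
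\|A^*U_0\|_{E(0,T)}\le R/2,\qquad 4KT^\theta R^{p-1}\le1.
\end{equation}
By \eqref{contr}, the right-hand side of \eqref{volterra} maps the ball
$\{\|u\|_{E(0,T)}\le R\}$ into itself, with Lipschitz constant
$\frac12$. Its fixed point is a mild solution by \eqref{Nt} and
Corollary~\ref{C:volterra}.

Let $C_0$ be the constant $C_q\sqrt\kappa$ in \eqref{Astar}. If
$\theta>0$, we obtain \eqref{small} for all $\|U_0\|_{L^2_a}\le M$ by
taking $R=2C_0M$ and then $T$ small. If $\theta=0$, we define $R$ by
$4KR^{p-1}=1$. Given $U_0$, we choose $T$ with
$\|A^*U_0\|_{E(0,T)}\le R/4$. Then \eqref{small} holds for all data
within distance $R/(4C_0)$ of $U_0$. It holds with $T=\infty$ when
$\|U_0\|_{L^2_a}\le\ve_0:=R/(2C_0)$.

\smallskip
\noindent\underline{Step 3}: dependence on the datum. If $U_0$ and
$V_0$ satisfy \eqref{small} with the same $R$ and $T$, their fixed
points satisfy $\|u-v\|_{E(0,T)}\le2C_0\|U_0-V_0\|_{L^2_a}$. By
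\eqref{WA},
\begin{equation}\label{UA}
U(t)=\Sa(t)\Bigl(U_0+\gamma\mu\,A\bigl(\mathbf 1_{(0,t)}N(u)\bigr)\Bigr).
\end{equation}
The boundedness of $U$ and its Lipschitz dependence now follow from
\eqref{A} and \eqref{Nt}.
\end{proof}

The following consequence of \eqref{TT} is not needed for Theorem~A.

\begin{corollary}[Global solutions]\label{C:global}
Let $0<s<1$, $1<p<p_*(s)$ and $\Im(e^{-i\pi s/2}\mu)\ge0$. Then every
$u_0\in\Hs$ has a memory solution on every finite interval $(0,T)$.
\end{corollary}

\begin{proof}
Interchanging $t$ and $\tau$ conjugates the integrand of \eqref{TT}.
Letting $\ve,\delta\to0^+$ and using \eqref{gamma} at $z=0$, we find
\[
\|A\Psi\|_{L^2_a}^2
=2\Re\int\bigl(\gamma^{-1}\mathcal V_s\Psi,\Psi\bigr)\,d\tau
\]
for $\Psi\in\mathscr C$ supported in $[0,\infty)$, and by density for
$\Psi\in E'(0,\infty)$. Take $\Psi=\gamma\mu\mathbf 1_{(0,t)}N(u)$. By
\eqref{UA} and \eqref{volterra},
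\[
\|U(t)\|_{L^2_a}^2-\|U_0\|_{L^2_a}^2
=2\Re\int_0^t\bigl(A^*U_0+\gamma^{-1}\mathcal V_s\Psi,\Psi\bigr)d\tau
=2\Re(\gamma\mu)\int_0^t\|u\|_r^r\,d\tau\le0.
\]
We may therefore apply Theorem~\ref{T:wp}(i) repeatedly, with a fixed
time step $T_0$, to the data $U_0,U(T_0),U(2T_0),\dots$. The
concatenated pair satisfies \eqref{UA} by the identity in \eqref{A}.
Its trace exists by Propositions~\ref{P:W} and~\ref{P:trace}, and
agrees with $u$ on each step.
\end{proof}

\subsection{The classical limit}

From now on $\beta<1$, which is the condition $(d-2)p<d+2$. Let
$Y=L^2\cap L^r$, with norm $\|\cdot\|_2+\|\cdot\|_r$, and fix
$\ell\in[2,\infty)$ so large that $\beta\ell'<1$.

\begin{lemma}\label{L:D}
For $m\in L^\ell(0,T)$ and $\Phi\in C([0,T];L^{r'})$, the function
\[
D_m\Phi(t)=\int_0^tm(\sigma)S(\sigma)\Phi(t-\sigma)\,d\sigma
\]
belongs to $C([0,T];Y)$, and
\[
\|D_m\Phi\|_{C([0,T];Y)}
\le C_T\|m\|_{L^\ell(0,T)}\|\Phi\|_{C([0,T];L^{r'})},
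\]
where $C_T$ depends only on $\beta,\ell,T$ and is nondecreasing in $T$.
\end{lemma}

\begin{proof}
The $L^r$ bound follows from \eqref{disp}, since
$\sigma^{-\beta}\in L^{\ell'}(0,T)$. For the remaining assertions we
may assume, by density, that $\Phi$ is a finite sum of Schwartz
functions of $x$ with coefficients continuous in $t$. Then
$D_m\Phi\in C([0,T];H^d)$. Normalize $\sup_t\|\Phi(t)\|_{r'}=1$.
Expanding the square and using \eqref{disp}, we get
\[
\|D_m\Phi(t)\|_2^2\le\int_0^T\!\!\int_0^T
\frac{|m(\sigma)||m(\sigma')|}{|\sigma-\sigma'|^\beta}\,
d\sigma d\sigma'\le\frac{2T^{1-\beta}}{1-\beta}\,\|m\|_{L^2(0,T)}^2.
\]
This suffices because $\ell\ge2$.
\end{proof}

Fix $u_0\in\Sm$, and put $s_0=1-\frac1{2\ell}$, so that $s_0>\beta$.
For $s_0\le s\le1$, define
\[
\mathcal T_su=b_s+\mu D_{k_s}N(u).
\]
By Proposition~\ref{P:free} and Lemma~\ref{L:D}, $\mathcal T_s$ maps
$C([0,T];L^r)$ into $C([0,T];Y)$. For $s<1$,
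Corollary~\ref{C:volterra} shows that its fixed points are exactly the
memory solutions in $C([0,T];L^r)$. Since $k_1=1$, the fixed points of
$\mathcal T_1$ are the classical mild solutions. Lemma~\ref{L:D} with
$m=1$ and \eqref{N} give one for small $T$ by contraction, and it is
unique by Step~2 below. This defines the maximal solution
$u_1\in C([0,T_{\max});Y)$, with $T_{\max}>0$.

\begin{theorem}\label{T:limit}
Let $0<T<T_{\max}$. For $s<1$ close enough to $1$, there is exactly one
memory solution $u_s\in C([0,T];L^r)$ with history $u_0$. It belongs to
$C([0,T];Y)$, and $\|u_s-u_1\|_{C([0,T];Y)}\le C(1-s)$, with $C$
independent of $s$.
\end{theorem}

\begin{proof}
Constants in this proof are independent of $s\in[s_0,1]$. For
$0<\sigma\le T$ we have
\[
k_s(\sigma)+|\p_sk_s(\sigma)|
\le C\sigma^{-\frac1{2\ell}}(1+|\log\sigma|),
\]
and the right-hand side is in $L^\ell(0,T)$. Therefore
\begin{equation}\label{k}
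\|k_s-1\|_{L^\ell(0,T)}\le C(1-s),\qquad
\lim_{\la\to\infty}\ \sup_{s_0\le s\le1}
\|e^{-\la\sigma}k_s\|_{L^\ell(0,T)}=0.
\end{equation}

\smallskip
\noindent\underline{Step 1}: a weighted norm. Give $C([0,T];Y)$ the
equivalent norm $\|u\|_{(\la)}=\sup_te^{-\la t}\|u(t)\|_Y$. We have
$e^{-\la t}D_{k_s}\Phi=D_m(e^{-\la t}\Phi)$ with
$m=e^{-\la\sigma}k_s$. By Lemma~\ref{L:D}, \eqref{N} and \eqref{k}, for
every $M>0$ there is $\la>0$, independent of $s$, such that
\begin{equation}\label{half}
\|\mathcal T_su-\mathcal T_sv\|_{(\la)}\le\tfrac12\|u-v\|_{(\la)}
\qquad\text{if }\|u(t)\|_r,\|v(t)\|_r\le M\text{ on }[0,T].
\end{equation}

\smallskip
\noindent\underline{Step 2}: uniqueness. Two fixed points of
$\mathcal T_s$ in $C([0,T];L^r)$ lie in $C([0,T];Y)$. Applying
\eqref{half} with an $M$ that bounds both, we see that they coincide.

\smallskip
\noindent\underline{Step 3}: existence and convergence. Take
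$M=1+\sup_{[0,T]}\|u_1(t)\|_r$ and the corresponding $\la$. Then
\eqref{half} holds on the ball $\{\|u-u_1\|_{(\la)}\le e^{-\la T}\}$.
By \eqref{rate}, Lemma~\ref{L:D} and \eqref{k}, its center satisfies
\[
\|\mathcal T_su_1-u_1\|_{(\la)}
=\|b_s-b_1+\mu D_{k_s-1}N(u_1)\|_{(\la)}\le C(1-s).
\]
As soon as $2C(1-s)\le e^{-\la T}$, the map $\mathcal T_s$ is a
contraction of this ball into itself. Its fixed point $u_s$ satisfies
$\|u_s-u_1\|_{(\la)}\le2C(1-s)$, and hence
\[
\|u_s-u_1\|_{C([0,T];Y)}\le2Ce^{\la T}(1-s).\qedhere
\]
\end{proof}

This completes the proof of Theorem~A.

\section{Appendix}\label{S:app}

The following classical results were used above.

\smallskip
\noindent\emph{The dispersive estimate} \cite[Section~2.2]{Ca}. If
$2\le r\le\infty$ and $t\ne0$, then
\begin{equation}\label{disp}
\|S(t)f\|_r\le|t|^{-d(\frac12-\frac1r)}\|f\|_{r'}.
\end{equation}

\smallskip
\noindent\emph{The Hardy--Littlewood--Sobolev inequality}
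\cite[Theorem~4.3]{LL}. If $2<q<\infty$, then
\begin{equation}\label{HLS}
\bigl\||t|^{-2/q}*f\bigr\|_{L^q(\R)}\le C_q\|f\|_{L^{q'}(\R)}.
\end{equation}

\smallskip
\noindent\emph{The Neumann realization} \cite[Chapter~9]{Te}; see also
\cite{GS1}. For $-1<a<1$, the operator $\B f=z^{-a}(z^af')'$ is
self-adjoint in $L^2_{a,z}$ on the domain of those $f\in L^2_{a,z}$ for
which $f$ and $f'$ are locally absolutely continuous on $(0,\infty)$,
$\B f\in L^2_{a,z}$, and $z^af'(z)\to0$ as $z\to0^+$. As for every
self-adjoint operator, $f\in\Dom(\B)$ if and only if
$t\mapsto e^{it\B}f$ is differentiable at $t=0$
\cite[Section~5.1]{Te}.

\smallskip
\noindent\emph{Euler's integrals.} For $\alpha,\la>0$ and $0<\nu<1$,
\begin{equation}\label{euler}
\int_0^\infty y^{\alpha-1}e^{-\la y}\,dy=\frac{\G(\alpha)}{\la^\alpha},
\qquad
\int_0^\infty\frac{y^{-\nu}}{1+y}\,dy=\G(\nu)\G(1-\nu)
=\frac\pi{\sin\pi\nu}.
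\end{equation}

\end{document}
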